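\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand\fa{\mathfrak a}
\newcommand\fg{\mathfrak g}
\newcommand\fl{\mathfrak l}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\newcommand\ft{\mathfrak t}
\newcommand\fz{\mathfrak z}
\newcommand\bC{{\mathbb C}}
\newcommand\bH{{\mathbb H}}
\newcommand\bR{{\mathbb R}}
\newcommand\CG{{\mathcal G}}
\newcommand\CO{{\mathcal O}}
\newcommand\CP{{\mathcal P}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\End{\operatorname{End}}
\newcommand\tr{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

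\begin{document}

\title[Arthur pairs and unitarity]{Arthur pairs and unitarity for abelian nilradicals: a uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ciubotaru's theorem on Arthur pairs and unitary unipotent representations at an integral infinitesimal character whose parabolic subalgebra has abelian nilradical. A transverse slice produces the commuting partner of each Lie triple. The partner of the cuspidal triple and a trace computation then place each representation in the closure of a complementary series. There is no enumeration of orbits, cuspidal local systems or root systems.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a nonarchimedean local field whose residue field has $q$ elements, and let $\CG$ be a split connected reductive $F$-group with connected centre and almost simple derived group. Write $G$ for its complex dual group. Lusztig's correspondence \cite{Lu-unip} assigns to each irreducible unipotent representation of a pure inner twist of $\CG$ a semisimple conjugacy class in $G$, its \emph{infinitesimal character}. Throughout, representations of these $p$-adic groups are unipotent, and all pure inner twists are allowed.

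Choose a maximal torus $T$ of $G$ and a system of positive roots. Put $\ft_\bR=X_*(T)\otimes\bR$ and let $w_0$ be the longest element of the Weyl group. A dominant integral $\lambda\in\ft_\bR$ lies in the \emph{fundamental parallelepiped} (FPP) if every simple root takes the value $0$ or $1$ on it. Let $\fg_i$ be the $i$-eigenspace of $\ad\lambda$. The parabolic subalgebra of $\lambda$ is $\fp=\fm\oplus\fn$, with $\fm=\fg_0$ and $\fn=\bigoplus_{i>0}\fg_i$, and the group $M=Z_G(\lambda)$ has finitely many orbits on $V=\fg_1$. A Lie triple $\{e,h,f\}$, possibly zero, is \emph{adapted} if $e\in\fg_1$, $h\in\fg_0$ and $f\in\fg_{-1}$.

\begin{definition}[{\cite[Definition 1.1]{Ci}}]
Two $M$-orbits $\CO,\CO'$ in $V$ form an \emph{Arthur pair} if there are commuting adapted triples $\{e,h,f\}$ and $\{e',h',f'\}$ with $e\in\CO$, $e'\in\CO'$ and $h+h'=2\lambda$.
\end{definition}

Ciubotaru conjectures that the irreducible unitary representations with infinitesimal character $q^\lambda$ are the members of the microlocal packets attached to Arthur pairs. He verifies this for abelian $\fn$ by means of the following theorem. Here $\CO\mapsto\CO^\vee$ is the Piasetskii duality, recalled in section \ref{s:setup}.

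\begin{theorem}[{\cite[Theorem 1.5]{Ci}}]\label{t:main}
Assume that $\lambda$ is dominant, integral and in FPP, and that $\fn\ne0$ is abelian.
\begin{enumerate}
\item When $w_0\lambda\neq-\lambda$, Arthur pairs do not exist, and neither do hermitian representations with infinitesimal character $q^\lambda$.
\item When $w_0\lambda=-\lambda$, each $M$-orbit $\CO$ in $V$ forms an Arthur pair with $\CO^\vee$, and all irreducible representations with infinitesimal character $q^\lambda$ are unitary.
\end{enumerate}
\end{theorem}

We prove the statements about orbits in section \ref{s:pairs} and those about representations in section \ref{s:unitary}.

\medskip

The only earlier proof known to us is that of \cite{Ci}. It obtains the Arthur pairs from Panyushev's classification of the orbits, his computation of their duals, and his criterion for $2\lambda$ to be the sum of the coroots of the canonical string \cite{Pa}. It shows that hermitian representations are unitary by a deformation argument, after inspecting the list of cuspidal local systems. Finally, it shows that the representations are hermitian. For central $w_0$ this rests on results of Evens--Mirkovi\'c and Barbasch--Ciubotaru on weights of Hecke algebra modules \cite{EM,BC}. Otherwise it uses the table of abelian nilradicals and explicit Langlands data in types $A$ and $D$.

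We keep from \cite{Ci} the idea of deforming inside the fundamental alcove, along with the general theory this requires: Lusztig's correspondence and the basic properties of principal series. The remaining ingredients are replaced by three elementary arguments.
\begin{enumerate}
\item[(a)] The partner $e'$ of $e$ is found by taking a general point $e+e'$ of the transverse slice at $e$.
\item[(b)] If $\{e,h,f\}$ comes from the cuspidal support of a representation, the inducing parameter is $\nu=\lambda-\frac12h=\frac12h'$. The partner triple therefore conjugates $\nu$ to $-\nu$, which is the symmetry needed for a hermitian deformation.
\item[(c)] The value of a relative root on $\nu$ is an average of eigenvalues of $\ad\lambda$. It lies in $[-1,1]$, so the deformation meets no reducibility before its endpoint.
\end{enumerate}
In particular, we never have to test whether an individual subquotient is hermitian.

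Two lemmas below are classical, and are proved for completeness. Lemma \ref{l:invertible} is a form of the regularity criterion for $V$, see \cite{Ru,Pa}. Its notion of invertibility comes from Jordan pairs \cite{Lo}, where the analogue of (a) is the completion of an idempotent inside its Peirce $0$-space. Lemma \ref{l:deform} is the usual principle of complementary series and their endpoints, see \cite{Mi,Ta}.

\section{Setup}\label{s:setup}

This section lists the results that we quote. None of them involves the hypothesis on $\fn$.

\subsection{Lie triples}
The centraliser $\fz$ of a Lie triple $\{e,h,f\}$ in $\fg$ is reductive. The Weyl element of the corresponding $SL(2)$ sends $h$ to $-h$ and fixes $\fz$ pointwise. Since a conjugacy class contains at most one dominant element of $\ft_\bR$,
\begin{equation}\label{e:w0}
w_0\lambda=-\lambda\quad\Longleftrightarrow\quad\lambda\text{ and }-\lambda\text{ are $G$-conjugate}.
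\end{equation}

By the graded Jacobson--Morozov theorem, each element of $\fg_1$ or $\fg_{-1}$ belongs to an adapted triple, unique up to $M$-conjugacy. If $\{e,h,f\}$ is adapted, then $\lambda-\frac12h$ lies in $\fz$ and defines on it the grading $\fz_i=\fz\cap\fg_i$. So the same theorem applies to $\fz$.

Identify $V^*$ with $\fg_{-1}$ by the Killing form. The conormal space to $\CO=M\cdot e$ at $e$ is then $\fg_{-1}\cap\ker\ad e$. The \emph{Piasetskii dual} $\CO^*$ is the $M$-orbit that is dense in $M\cdot(\fg_{-1}\cap\ker\ad e)$. As in \cite{Ci}, we put $\CO^\vee=M\cdot e'$ for any adapted triple $\{e',h',f'\}$ with $f'\in\CO^*$.

\subsection{Unipotent representations}
A \emph{cuspidal datum} consists of a Levi subgroup $L$ of $G$, a Lie triple $\{e,h,f\}$ in $\fl$, and an irreducible $L$-equivariant cuspidal local system on $L\cdot e$. Let $\fa$ be the centre of $\fl$, with real form $\fa_\bR=X_*(Z(L)^\circ)\otimes\bR$. Let $R$ be the set of nonzero weights of $\fa$ on $\fg$, and $\fg^\alpha$ the weight space of $\alpha\in R$. By \cite{Lu-IC} and \cite[\S2]{Lu-cusp}, $R$ is a possibly nonreduced root system with Weyl group $W_L=N_G(L)/L$, and $e$ is distinguished in $\fl$. The latter means that $\fa$ is a Cartan subalgebra of the centraliser $\fz$ of the triple.

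The graded Hecke algebra of the datum is $\bH=\bC[W_L]\otimes S(\fa^*)$, with cross relations
\[
s_\alpha\,\xi-s_\alpha(\xi)\,s_\alpha=\frac{c_\alpha}{2}\cdot\frac{\xi-s_\alpha(\xi)}{\alpha}\qquad(\xi\in S(\fa^*),\ \alpha\in R\text{ simple}).
\]
For an indivisible root $\alpha$, the integer $c_\alpha-1$ is the size of the largest Jordan block of $\ad e$ on $\fg^\alpha\oplus\fg^{2\alpha}$ \cite[\S2]{Lu-cusp}. We need only that $c_\alpha\ge2$. The principal series of $\bH$ are the modules $X(\nu)=\bH\otimes_{S(\fa^*)}\bC_\nu$.

Lusztig's correspondence attaches to the datum, taken up to $G$-conjugacy, a pure inner twist $\CG'$ and a unitary supercuspidal representation $\sigma$ of a Levi subgroup of $\CG'(F)$ dual to $L$. Choose a parabolic subgroup $\CP(F)$ with this Levi factor. For $\nu\in\fa_\bR$, let $\chi_\nu$ be the positive unramified character given by $q^\nu$, and form the normalised induction
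\[
I(\nu)=i_{\CP(F)}^{\CG'(F)}(\sigma\otimes\chi_\nu).
\]
We use the following three facts.
\begin{enumerate}
\item[(F1)] For $\mu\in\ft_\bR$, the irreducible representations with infinitesimal character $q^\mu$ are exactly the irreducible subquotients of the $I(\nu)$, where the datum and $\nu\in\fa_\bR$ vary subject to $\frac12h+\nu$ being $G$-conjugate to $\mu$.
\item[(F2)] Fix the datum. The finite length representations whose composition factors occur among those of the $I(\nu)$, $\nu\in\fa_\bR$, form a category equivalent to that of finite-dimensional $\bH$-modules with weights in $\fa_\bR$. The image of $I(\nu)$ has the same composition factors as $X(\nu)$.
\item[(F3)] For $w\in W_L$, the modules $X(w\nu)$ and $X(\nu)$ have the same composition factors. The module $X(\nu)$ is simple if $\langle\nu,\alpha\rangle\ne\pm c_\alpha/2$ for every indivisible $\alpha\in R$.
\end{enumerate}
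Composition factors are counted with multiplicity. Facts (F1) and (F2) belong to the construction of the correspondence \cite{Lu-graded,Lu-unip}. See \cite[Theorems 1 and 4]{So-llc} for reductive groups and for the compatibility with cuspidal supports, and \cite[\S1.3]{AO} for a summary in terms of graded algebras. Fact (F3) is the graded form of Kato's results \cite{Ka}, see \cite[\S2]{KR}.

Write $\pi^\dagger$ for the hermitian dual of $\pi$, that is, its conjugate contragredient. This operation is exact, and an irreducible $\pi$ is hermitian if and only if $\pi^\dagger\cong\pi$. As $\sigma$ is unitary,
\begin{equation}\label{e:dual}
I(\nu)^\dagger\cong I(-\nu).
\end{equation}

\section{Arthur pairs in an abelian nilradical}\label{s:pairs}

From now on $\lambda$ is as in Theorem \ref{t:main}. Because $\lambda$ is in FPP, $\fg_1$ generates $\fn$. Thus $\fn=\fg_1$ and
\[
\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1.
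\]
As observed in \cite{Ci}, the sum of the two triples of an Arthur pair is a Lie triple with middle element $2\lambda$. By \eqref{e:w0}, there are then no Arthur pairs unless $w_0\lambda=-\lambda$.

Call $x\in V$ \emph{invertible} if $(\ad x)^2:\fg_{-1}\to\fg_1$ is bijective. The invertible elements form an $M$-stable Zariski open subset of $V$.

\begin{lemma}\label{l:invertible}
If $w_0\lambda=-\lambda$, then $V$ contains an invertible element.
\end{lemma}

\begin{proof}
Let $P^-$ be the parabolic subgroup with Lie algebra $\fp^-=\fg_{-1}\oplus\fg_0$. For $g\in G$, let $b(g):\fg_{-1}\to\fg/\fp^-\cong\fg_1$ be the map induced by $\Ad g$. The set of $g$ for which $b(g)$ is bijective is open and stable under left multiplication by $P^-$. It is nonempty, since a representative of $w_0$ exchanges $\fg_{-1}$ and $\fg_1$. It therefore meets the big cell $P^-\exp(\fg_1)$, and so contains $\exp x$ for some $x\in\fg_1$. But $b(\exp x)=\frac12(\ad x)^2$.
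\end{proof}

\begin{proposition}\label{p:partner}
Suppose $w_0\lambda=-\lambda$. Every adapted triple $\{e,h,f\}$ commutes with an adapted triple $\{e',h',f'\}$ such that $h+h'=2\lambda$. Moreover $M\cdot e'=(M\cdot e)^\vee$.
\end{proposition}

\begin{proof}
Let $\fz$ be the centraliser of $\{e,h,f\}$. Since $e$ commutes with $\fg_1$ and $f$ commutes with $\fg_{-1}$,
\begin{equation}\label{e:z}
\fz_1=\fg_1\cap\ker\ad f,\qquad \fz_{-1}=\fg_{-1}\cap\ker\ad e.
\end{equation}
The degree one part of $\fg=[\fg,e]\oplus\ker\ad f$ thus reads $V=[\fm,e]\oplus\fz_1$. Hence the map
\[
M\times\fz_1\to V,\qquad (m,y)\mapsto m\cdot(e+y),
\]
has surjective differential at $(1,0)$, and its image is dense. By Lemma \ref{l:invertible}, there is $e'\in\fz_1$ such that $x=e+e'$ is invertible. Complete $e'$ to an adapted triple $\{e',h',f'\}$ in $\fz$.

Consider $\fg$ as a module for the triple $\{x,h+h',f+f'\}$. As $(\ad x)^3=0$, its simple summands have dimension at most $3$, so $h+h'$ acts by $2$ on the image of $(\ad x)^2$. This image is $\fg_1$, because $x$ is invertible. By duality, $h+h'$ acts by $-2$ on $\fg_{-1}$. So $h+h'-2\lambda$ centralises $\fg_1$ and $\fg_{-1}$. These generate a nonzero ideal of the simple Lie algebra $[\fg,\fg]$, hence all of it. Both $h+h'$ and $2\lambda=\lambda-w_0\lambda$ lie in $[\fg,\fg]$, so $h+h'=2\lambda$.

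Now $\ad h'=2\ad\lambda$ on $\fz$, so $\fz_0$ and $\fz_{-1}$ are the eigenspaces of $\ad h'$ in $\fz$ for $0$ and $-2$. Therefore $[\fz_0,f']=\fz_{-1}$, and the connected subgroup of $M$ with Lie algebra $\fz_0$ has a dense orbit through $f'$ in $\fz_{-1}$. By \eqref{e:z}, $\fz_{-1}$ is the conormal space at $e$. Thus $(M\cdot e)^*=M\cdot f'$, which is the last claim.
\end{proof}

\section{Unitarity}\label{s:unitary}

We first finish the proof of part (1) of Theorem \ref{t:main}.

\begin{proposition}\label{p:hermitian}
If $\pi$ has infinitesimal character $q^\lambda$, then $\pi^\dagger$ has infinitesimal character $q^{-\lambda}$. In particular, $\pi$ is not hermitian if $w_0\lambda\ne-\lambda$.
\end{proposition}

\begin{proof}
By exactness we may take $\pi$ irreducible. By (F1), it is a subquotient of some $I(\nu)$ with $\frac12h+\nu$ conjugate to $\lambda$. By \eqref{e:dual}, $\pi^\dagger$ is a subquotient of $I(-\nu)$. The Weyl element of $\{e,h,f\}$ conjugates $\frac12h-\nu$ to $-\frac12h-\nu$, so the first claim follows from (F1). The second follows from \eqref{e:w0}.
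\end{proof}

\begin{lemma}\label{l:deform}
If $I(t\nu)$ is irreducible and hermitian for $0\le t<1$, then every irreducible subquotient $\pi$ of $I(\nu)$ is unitary.
\end{lemma}

\begin{proof}
Choose a compact open subgroup $K$ with $\CG'(F)=\CP(F)K$, and an open subgroup $U\subset K$ with $\pi^U\neq0$. Let $A$ be the convolution $*$-algebra of compactly supported $U$-biinvariant functions. Restriction to $K$ identifies all the $I(t\nu)^U$ with one finite-dimensional space $E$, on which $A$ acts by representations $r_t$ that depend continuously on $t$.

For $t<1$, the simple module $r_t$ has a nondegenerate invariant hermitian form, unique up to a real scalar. This defines a map from $[0,1)$ to the real projective space of hermitian forms on $E$. The map has closed graph and compact target, so it is continuous. The form is definite at $t=0$, where the induction is unitary, and hence for all $t<1$. Thus $\tr r_t(a^*a)\ge0$ for all $a\in A$ and $t<1$, and by continuity also for $t=1$.

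So $(a,b)\mapsto\tr r_1(b^*a)$ is a positive semidefinite invariant form on the left module $A$. Let $E_i$ be the distinct composition factors of $r_1$, with multiplicities $m_i>0$. The form equals $\sum_i m_i\tr_{E_i}(b^*a)$, and $A\to\prod_i\End E_i$ is surjective by the density theorem. Its radical is therefore the kernel of this map. We obtain an invariant inner product on $\prod_i\End E_i$, which contains $\pi^U$ as a submodule.

Normalise these inner products on the simple modules $\pi^U$ at one fixed nonzero vector. By uniqueness they are compatible as $U$ shrinks, and they define an invariant inner product on $\pi$.
\end{proof}

\begin{proposition}\label{p:unitary}
If $w_0\lambda=-\lambda$, then every irreducible $\pi$ with infinitesimal character $q^\lambda$ is unitary.
\end{proposition}

\begin{proof}
By (F1), after conjugating the cuspidal datum, $\pi$ is a subquotient of $I(\nu)$ with
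\[
\lambda=\tfrac12h+\nu,\qquad\nu\in\fa_\bR.
\]
The triple $\{e,h,f\}$ of the datum commutes with $\nu$, so it is adapted. By Proposition \ref{p:partner}, $2\nu$ is the middle element of a Lie triple in its centraliser $\fz$. Hence $\nu$ and $-\nu$ are conjugate under the connected group with Lie algebra $\fz$. Both lie in the Cartan subalgebra $\fa$ of $\fz$, so they are conjugate by an element that normalises $\fa$, and thus normalises $L=Z_G(\fa)$. That is,
\begin{equation}\label{e:symmetry}
w\nu=-\nu\quad\text{for some }w\in W_L.
\end{equation}

Next let $\alpha\in R$. The space $\fg^\alpha$ is an $\fl$-module, so $h=[e,f]$ has trace zero on it. Since the eigenvalues of $\ad\lambda$ are $0$ and $\pm1$,
\begin{equation}\label{e:average}
\langle\nu,\alpha\rangle=\frac{\tr(\ad\lambda\,|\,\fg^\alpha)}{\dim\fg^\alpha}\in[-1,1].
\end{equation}

Let $0\le t<1$. By \eqref{e:average}, $|\langle t\nu,\alpha\rangle|<1\le c_\alpha/2$ for every indivisible $\alpha$, so $I(t\nu)$ is irreducible by (F2) and (F3). By \eqref{e:dual} and \eqref{e:symmetry}, its hermitian dual is $I(w(t\nu))$. Again by (F2) and (F3), this has the same composition factors as $I(t\nu)$, and so is isomorphic to it. Lemma \ref{l:deform} now applies.
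\end{proof}

This completes the proof of Theorem \ref{t:main}.

\begin{remark}
One can also deduce \eqref{e:symmetry} from the known injectivity of the map $\fa/W_L\to\fg/\!/G$, $\nu\mapsto\frac12h+\nu$ \cite[Lemma 2.2]{So-KL}, which was not used above. Since \eqref{e:average} needs only that the eigenvalues of $\ad\lambda$ lie in $[-1,1]$, this extends Proposition \ref{p:unitary} to every $\lambda$ in the closed fundamental alcove with $w_0\lambda=-\lambda$.
\end{remark}

\section{Explicit examples}

The two examples below illustrate the constructions and play no part in the proof.

\subsection{Type $A$}
Let $G=SL(2n)$ and $\lambda=\frac12\operatorname{diag}(1_n,-1_n)$. Both $\fg_1$ and $\fg_{-1}$ are spaces of $n\times n$ matrices, and $(\ad x)^2y=-2xyx$, so ``invertible'' has its usual meaning. For $e=\operatorname{diag}(1_k,0)$ with its standard triple, $\fz_1$ is the lower right block of size $n-k$, and one may take $e'=\operatorname{diag}(0,1_{n-k})$. Proposition \ref{p:partner} thus pairs rank $k$ with rank $n-k$.

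\subsection{Type $C$}
Let $G=Sp(2n)$, $n\ge2$, and $\lambda=(\frac12,\dots,\frac12)$. Take the cuspidal datum on $L=Sp(2)\times GL(1)^{n-1}$. Then $h=(1,0,\dots,0)$, $\nu=(0,\frac12,\dots,\frac12)$ and $\fz=\mathfrak{sp}(2n-2)$, in which the partner $e'$ has Jordan type $(2^{n-1})$. The root system $R$ has type $BC_{n-1}$. For $\alpha=\epsilon_i$, $i\ge2$, the eigenvalues of $\ad\lambda$ on $\fg^\alpha$ are $1$ and $0$. Their average is $\langle\nu,\alpha\rangle=\frac12$, while $c_\alpha/2=\frac32$.

\end{document}
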